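# Two-Sided Local Correlation Clustering via Neighborhood Similarity

Claude

*Autonomous unpublished manuscript*

## Abstract

We study correlation clustering on complete bipartite graphs when the objective is a norm of the per-vertex disagreements. Puleo and Milenkovic introduced this setting in 2016. Their approximation algorithm and its successors control only one side of the bipartition, and no constant factor was known when both sides count.

We give a deterministic 3-approximation for the two-sided min-max objective and an $(8+\epsilon)$-approximation for every two-sided $\ell_p$ objective. The latter comes from a rounding that loses a factor of at most 8 at each vertex.

We then allow an arbitrary set of unlabeled pairs. If the labeled pairs form a graph with Grundy total domination number $\gamma$, we obtain ratio $O(\gamma^{1-1/p}\log^{1/p}\gamma)$, independently of the number of vertices. This is a constant for complete multipartite graphs, and it matches the integrality gap of the metric relaxation for $p=1$ and $p=\infty$.

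The algorithms build on the observation of Cao, Roche, and Su that neighborhood similarity forces the placement of high-degree vertices.

## 1 Introduction

An instance of correlation clustering [BBC04] is a graph whose edges are labeled $+$ or $-$. Given a partition of the vertices, a positive edge disagrees if it joins two clusters, and a negative edge disagrees if it lies inside a cluster. Let $\rho(v)$ count the disagreeing edges at $v$. Puleo and Milenkovic [PM18] proposed minimizing $\|\rho\|_p$. The case $p=1$ is the classical problem, and $p=\infty$ is the *min-max* problem.

On complete graphs, the ratio for general $p$ went from 48 [PM18] to 7 [CGS17] and then to 5 [KMZ19]. For $p=\infty$, Heidrich, Irmai, and Andres [HIA24] obtained 4, and Cao, Roche, and Su [CRS25] obtained 3.

Many inputs relate objects of two kinds, such as users and items. The labeled pairs then form a complete bipartite graph with sides $L$ and $R$. For this setting, Puleo and Milenkovic gave ratio 10, Charikar, Gupta, and Schwartz [CGS17] gave 7, and Kalhan, Makarychev, and Zhou [KMZ19] gave 5. All three results are *one-sided*: they count only the disagreements of vertices in $L$, and a vertex in $R$ receives no guarantee.

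To our knowledge, the only previous bounds for the *two-sided* problem with $p>1$ are those for arbitrary graphs. They are $O(\sqrt n)$ for min-max [CGS17] and $\tilde O(n^{1/2-1/(2p)})$ in general [KMZ19]. The following has thus remained open:

> Do local objectives on complete bipartite graphs admit a constant-factor approximation when every vertex counts?

We show that they do. Below, $y_v$ denotes the fractional disagreement of $v$ in a solution $x$ of the standard metric relaxation (Section 2).

**Theorem 1.1.** *On complete bipartite graphs there are deterministic polynomial-time algorithms with the following guarantees.*

1. *(Min-max) A clustering with $\max_{v\in L\cup R}\rho(v)\le 3\cdot\mathrm{OPT}$.*
2. *(Per-vertex rounding) Given $x$, a clustering with $\rho(v)\le 8y_v$ for all $v\in L\cup R$. This yields an $(8+\epsilon)$-approximation for every $\ell_p$-norm.*

The second guarantee depends on bipartiteness only through a simple parameter. Let $\Gamma(v)$ be the set of vertices joined to $v$ by an edge of either sign. The *Grundy total domination number* $\gamma$ [BHR16] is the maximum length of a sequence $v_1,\dots,v_k$ in which each $\Gamma(v_i)$ contains a vertex outside $\bigcup_{j<i}\Gamma(v_j)$. It does not depend on the signs. If there is at least one edge, then $2\le\gamma\le n$.

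**Theorem 1.2.** *On any graph with at least one edge, a solution $x$ can be rounded in polynomial time, without knowing $\gamma$, in either of the following ways.*

1. *(Deterministic) $\rho(v)\le 24\gamma\, y_v$ for all $v$.*
2. *(Randomized) For all $v$, always $\rho(v)\le 300\gamma\, y_v$, and $\mathbb E[\rho(v)]\le O(\log\gamma)\,y_v$. This yields expected ratio $O(\gamma^{1-1/p}\log^{1/p}\gamma)$ for the $\ell_p$-norm.*

**Corollary 1.3.** *Every $\ell_p$ objective has a $(48+\epsilon)$-approximation on complete multipartite graphs. It has an $O(t)$-approximation whenever the unlabeled pairs contain no $K_{t,t}$.*

Section 6 shows that the two-sided min-max problem is NP-hard and that the dependence on $\gamma$ is essentially optimal for the relaxation. We do not know whether the constants 3 and 8 are best possible. Our algorithms solve linear or convex programs, so they do not attain the nearly linear running time of [CRS25].

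### 1.1 Additional Related Works

For $p=1$, the one-sided and two-sided objectives differ by exactly a factor of two, and constant ratios have long been known. Ailon et al. [AALZ12] gave a 4-approximation for complete bipartite graphs, and Chawla et al. [CMSY15] gave a 3-approximation for complete multipartite graphs. On arbitrary graphs the ratio is $O(\log n)$ [CGW05, DEFI06]. Theorem 1.2 replaces $n$ by $\gamma$ in that bound.

Two recent papers also consider inputs between complete and arbitrary graphs. Rao et al. [RSDON26] study randomly missing labels. Garvardt and Komusiewicz [GK26] study the complexity of exact solution under structural restrictions. Our guarantees are worst-case approximation ratios.

On complete graphs, a single clustering approximates all $\ell_p$-norms within a constant [DMN24], and even all monotone symmetric norms [CLY25]. This fails on complete bipartite graphs (Proposition 6.2), so our algorithms must depend on the norm.

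### 1.2 Technical Overview

**Two Sides at Once.** Suppose $\mathrm{OPT}\le\phi$. The algorithm of [CRS25], which extends [HIA24], rests on three facts.

- Vertices of degree at most $3\phi$ can afford to be singletons.
- Two vertices of larger degree share a cluster exactly when their neighborhoods are similar.
- A vertex in the cluster of a high-degree vertex is dissimilar to the high-degree vertices of other clusters. This is their *no-stealing* theorem.

These facts hold within each side of a bipartite instance, so the high-degree vertices of each side split into known groups. Two difficulties remain. First, similarity does not compare opposite sides, so it does not say which group of $L$ goes with which group of $R$. Second, a cluster may have high-degree vertices on only one side. No-stealing says nothing about its other side, and several such clusters can compete for the same vertices.

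We settle both with a linear program whose variables are indexed by the groups. Two groups are matched if the program puts them together with weight above $2/3$. A matched pair takes the vertices that join it with conditional weight above $1/2$, and no-stealing keeps these clusters disjoint. An unmatched group takes only vertices that are positive to at least half of it. Such a vertex does no worse than as a singleton, and an averaging argument protects the group.

**Other Norms.** For general $p$ there is no common budget $\phi$, so we read a budget for each vertex from the relaxation. The same dichotomy appears. Either a vertex can pay for losing all its positive edges, or it is *anchored*. Two anchored vertices on one side are very close or very far apart. It then suffices to keep all short positive edges at anchored vertices.

**Missing Labels.** In a general graph, two high-degree vertices can lie at an intermediate distance, because each may be unlabeled to the other's neighbors. However, $m$ such vertices yield a sequence of length more than $m/2$ in the definition of $\gamma$. Every small ball therefore contains few well-separated high-degree vertices, which gives both parts of Theorem 1.2.

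## 2 Preliminaries

**Definition 2.1.** An instance is a simple graph on $n$ vertices $V$ with edges labeled $+$ or $-$. Let $N(v)\subseteq\Gamma(v)$ be the set of positive neighbors of $v$, and let $d(v)=|N(v)|$. In a *bipartite instance*, $V=L\cup R$ and $\Gamma(v)$ is the entire side opposite to $v$.

**Definition 2.2.** For a clustering $\mathcal C$, let $\mathcal C_v$ be the cluster containing $v$. Then
$$\rho_{\mathcal C}(v)=|N(v)\,\triangle\,(\mathcal C_v\cap\Gamma(v))|,\qquad \mathrm{obj}(\mathcal C)=\max_{v\in V}\rho_{\mathcal C}(v).$$
The minimum of $\mathrm{obj}$ is $\mathrm{OPT}$.

We write $\mathbf 1_X$ for the indicator vector of $X$, so that $|X\triangle Y|=\|\mathbf 1_X-\mathbf 1_Y\|_1$. We also write $a^+=\max(a,0)$.

The next lemma is the bipartite form of two observations in [HIA24].

**Lemma 2.3.** *In a bipartite instance, let $\mathrm{obj}(\mathcal C)\le\phi$ and let $u,v$ lie on the same side. If $\mathcal C_u=\mathcal C_v$, then $|N(u)\triangle N(v)|\le2\phi$. Otherwise $|N(u)\cap N(v)|\le 2\phi$.*

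*Proof.* In the first case, both neighborhoods are within distance $\phi$ of the same set. In the second, each common neighbor is separated from $u$ or from $v$. ∎

**The metric relaxation.** A *fractional clustering* is a pseudometric $x$ on $V$ with values in $[0,1]$. Its disagreement at $v$ is
$$y_v=\sum_{u\in N(v)}x_{uv}+\sum_{u\in\Gamma(v)\setminus N(v)}(1-x_{uv}).$$
Every clustering gives a $0/1$ solution with $y=\rho$. Minimizing $\|y\|_p$ is a convex program, which can be solved to any required accuracy in polynomial time, as in [PM18, KMZ19]. A rounding with $\rho(v)\le c\,y_v$ for all $v$ therefore gives a $(c+\epsilon)$-approximation. The same holds for any monotone norm for which this program can be solved.

## 3 Algorithm for the Min-Max Objective

Throughout this section, the instance is bipartite and $\phi\ge0$ is an integer.

**Definition 3.1.** A vertex is *high* if $d(v)>3\phi$, and *low* otherwise. Two vertices are *similar* if they lie on the same side and $|N(u)\triangle N(v)|\le2\phi$.

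When similarity is an equivalence relation on the high vertices, its classes are called *groups*, and we fix one *pivot* in each. A vertex is a *candidate* of group $A$ if it is similar to the pivot of $A$ and to no other pivot.

Each vertex is a candidate of at most one group, and every member of $A$ is a candidate of $A$.

**Definition 3.2.** A *type* $T$ is a set consisting of one group, or of two groups from opposite sides.

For each type $T$ and vertex $v$ we use variables $0\le z_{T,v}\le w_T$. The intended meaning of $w_T=1$ is that some cluster contains exactly the groups in $T$, and $z_{T,v}=1$ means that $v$ is in that cluster. Put
$$\mathrm{cost}_T(v)=\sum_{u\in N(v)}(w_T-z_{T,u})+\sum_{u\in\Gamma(v)\setminus N(v)}z_{T,u}.$$
The program $\mathrm{LP}(\phi)$ has the following constraints.

- **(L1)** $\sum_{T\ni A}w_T=1$ for every group $A$.
- **(L2)** $\sum_T z_{T,v}\le1$ for every vertex $v$.
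- **(L3)** If $v$ is high, then $z_{T,v}=w_T$ when the group of $v$ is in $T$, and $z_{T,v}=0$ otherwise.
- **(L4)** If $A\in T$ and $v$ is on the side of $A$ but is not a candidate of $A$, then $z_{T,v}=0$.
- **(L5)** If $A\in T$ and $v$ is a candidate of $A$, then $\mathrm{cost}_T(v)\le\phi\,(3w_T-2z_{T,v})$.

By (L3) and (L5),
$$\mathrm{cost}_T(a)\le\phi\, w_T\qquad\text{whenever } a\in A\in T.\tag{1}$$

**Algorithm Description.** Algorithm 1 forms the groups, solves the program, and builds one cluster for each matched pair and one for each unmatched group.

> **Algorithm 1: BiclusterPhi$(G,\phi)$**
>
> 1. If similarity is not an equivalence relation on the high vertices, or if $\mathrm{LP}(\phi)$ is infeasible, report "$\mathrm{OPT}>\phi$". Otherwise let $(w,z)$ be a solution.
> 2. For each type $T=\{A,B\}$ with $w_T>2/3$, call $A$ and $B$ *matched* and form
> $$C_T=\{v: z_{T,v}>w_T/2\}.$$
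> 3. For each unmatched group $A$ and each $u$ on the opposite side, let $Z_A(u)=\sum_{T\ni A}z_{T,u}$ and $q_A(u)=|N(u)\cap A|/|A|$. Form
> $$C_A=A\cup\{u: Z_A(u)>2/3\text{ and }q_A(u)\ge1/2\}.$$
> 4. Make every remaining vertex a singleton.

**Theorem 3.3.** *If $\mathrm{OPT}\le\phi$, Algorithm 1 passes Step 1. Whenever it passes Step 1, it outputs a clustering with $\mathrm{obj}\le3\phi$.*

*Proof.* The subsections below establish four statements.

1. (Feasibility) If $\mathrm{OPT}\le\phi$, Step 1 succeeds.
2. (Disjointness) The sets formed in Steps 2 and 3 are disjoint and contain all high vertices.
3. (Matched groups) Every vertex of a set $C_T$ has at most $3\phi$ disagreements.
4. (Unmatched groups) The same holds in every set $C_A$.

By the second statement, each singleton of Step 4 is low. It therefore has $d(v)\le 3\phi$ disagreements. ∎

**Remark 3.4.** Run Algorithm 1 for $\phi=0,1,\dots,n$ and stop at the first success. That value of $\phi$ is at most $\mathrm{OPT}$, and each program has $O(n^3)$ variables and constraints. This proves Item 1 of Theorem 1.1.

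### 3.1 Feasibility

Let $\mathcal C^*$ be a clustering with $\mathrm{obj}(\mathcal C^*)\le\phi$. We begin with the bipartite analogue of the no-stealing theorem of [CRS25].

**Lemma 3.5.** *Let $a,b,v$ lie on the same side. Suppose that $a$ and $b$ are high and that $v\in\mathcal C^*_a\ne\mathcal C^*_b$. Then $v$ is not similar to $b$.*

*Proof.* Let $X=\mathcal C^*_a\cap\Gamma(a)$. Since $d(a)>3\phi$ and $|N(a)\triangle X|\le\phi$, we have $|X|>2\phi$. Every positive edge from $b$ to $X$ disagrees, so $|N(b)\cap X|\le\phi$. Hence
$$|N(b)\triangle X|=d(b)+|X|-2|N(b)\cap X|>3\phi .$$
As $|N(v)\triangle X|\le\phi$, the triangle inequality gives $|N(v)\triangle N(b)|>2\phi$. ∎

**Lemma 3.6.** *If $\mathrm{OPT}\le\phi$, then Step 1 succeeds.*

*Proof.* By Lemma 2.3 and Lemma 3.5 with $v=a$, two high vertices on the same side are similar exactly when they share a cluster of $\mathcal C^*$. So the groups are well defined, and each cluster contains at most one group from each side. The same two lemmas show that every vertex on the side of a group $A$ in the cluster of $A$ is a candidate of $A$.

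For each cluster $C$ containing a high vertex, let $T$ be the set of its groups. Set $w_T=1$ and $z_{T,\cdot}=\mathbf 1_C$. Set all other variables to zero. Then (L1)–(L4) hold.

For (L5), only types with $w_T=1$ need checking. There $\mathrm{cost}_T(v)=|N(v)\triangle(C\cap\Gamma(v))|$. If $v\in C$, this is at most $\phi$. If $v\notin C$, it is at most $2\phi+\phi$, because $v$ is similar to the pivot of $A$ and that pivot lies in $C$. ∎

### 3.2 Disjointness

**Lemma 3.7.** *Each high vertex lies in exactly one of the sets formed in Steps 2 and 3. Each low vertex lies in at most one.*

*Proof.* By (L1), each group belongs to at most one type of weight above $2/3$. So each group gives rise to exactly one set.

Let $v$ be high, with group $B$. By (L3), $v\in C_T$ exactly when $B\in T$. If $A$ is an unmatched group on the opposite side, then $Z_A(v)=w_{\{A,B\}}\le2/3$, so $v\notin C_A$. Thus $v$ lies only in the set of its own group.

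Let $v$ be low, say $v\in R$. If $v\in C_T$, then by (L4) it is a candidate of the group of $T$ in $R$. So $v$ lies in at most one set from Step 2.

Now suppose $v\in C_A$ for an unmatched group $A\subseteq L$. By (L2), the types not containing $A$ give $v$ total weight less than $1/3$. Membership in a set $C_T$ would require weight above $1/3$ from such a type. Membership in another set $C_{A'}$ would require weight above $2/3$ from such types. Both are impossible. ∎

### 3.3 Matched Groups

**Lemma 3.8.** *Every $v\in C_T$ has at most $3\phi$ disagreements.*

*Proof.* By symmetry, let $v\in L$. Let $A$ be the group of $T$ in $L$, and let $\bar z=(z_{T,u}/w_T)_{u\in R}$. By (L4), $v$ is a candidate of $A$. Since $z_{T,v}>w_T/2$, constraint (L5) gives
$$\|\mathbf 1_{N(v)}-\bar z\|_1=\mathrm{cost}_T(v)/w_T\le2\phi .$$
The vector $\mathbf 1_{C_T\cap R}$ is a nearest $0/1$ vector to $\bar z$. So for any $a\in A$, inequality (1) gives
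$$\|\bar z-\mathbf 1_{C_T\cap R}\|_1\le\|\bar z-\mathbf 1_{N(a)}\|_1\le\phi .$$
Adding the two bounds proves the lemma. ∎

### 3.4 Unmatched Groups

**Lemma 3.9.** *Every vertex of $C_A$ has at most $3\phi$ disagreements.*

*Proof.* Say $A\subseteq L$, and let $X=C_A\cap R$. A vertex $u\in X$ is low by Lemma 3.7, and it is positive to at least half of $A$. Therefore
$$\rho(u)=|N(u)\setminus A|+|A\setminus N(u)|\le|N(u)\setminus A|+|A\cap N(u)|=d(u)\le3\phi .$$

We turn to the members of $A$. Write $Z=Z_A$ and $q=q_A$. Summing (1) over $T\ni A$ and using (L1) gives
$$\|\mathbf 1_{N(a)}-Z\|_1\le\phi\qquad\text{for all }a\in A.\tag{2}$$
Averaging (2) over $A$ gives $\sum_{u\in R}m(u)\le\phi$, where
$$m(u)=q(u)(1-Z(u))+(1-q(u))Z(u)\ \ge\ \min\{Z(u),1-Z(u)\}.$$
We claim that $|Z(u)-\mathbf 1_X(u)|\le2m(u)$ for every $u\in R$. There are three cases.

- If $u\in X$, the left side is $1-Z(u)=\min\{Z(u),1-Z(u)\}\le m(u)$.
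- If $Z(u)\le2/3$, it is $Z(u)\le2\min\{Z(u),1-Z(u)\}\le 2m(u)$.
- If $q(u)<1/2$, it is $Z(u)\le2(1-q(u))Z(u)\le2m(u)$.

Hence $\|Z-\mathbf 1_X\|_1\le2\phi$. Together with (2), this gives $\rho(a)=|N(a)\triangle X|\le3\phi$ for all $a\in A$. ∎

## 4 Rounding for Arbitrary Norms

Fix a bipartite instance and a fractional clustering $x$, and let $\delta=1/8$.

**Definition 4.1.** For a vertex $v$, put
$$P_v=\sum_{u\in N(v)}(\delta-x_{uv})^+,\qquad S_v=\sum_{u\in\Gamma(v)}\big(\min\{x_{uv},1-x_{uv}\}-\delta\big)^+ .$$
We call $v$ *anchored* if $P_v>S_v$.

The quantity $P_v$ bounds what $v$ can lose on short edges, and $S_v$ is the surplus that its other edges provide. A potential like $P_v$ is used in [KMZ19] to order cluster centers on one side.

> **Algorithm 2: RoundBipartite$(G,x)$**
>
> 1. Let $H$ consist of the positive edges of length less than $\delta$ that have an anchored endpoint.
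> 2. Output the connected components of $(V,H)$.

### 4.1 Anchored Vertices

**Lemma 4.2.** *If $u$ and $v$ are anchored and on the same side, then $x_{uv}<2\delta$ or $x_{uv}>1-2\delta$.*

*Proof.* Assume $P_u\ge P_v$, and suppose that $2\delta\le x_{uv}\le1-2\delta$. Take any $s\in N(u)$ with $x_{us}<\delta$. Then $s\in\Gamma(v)$, and the triangle inequality gives
$$\min\{x_{vs},1-x_{vs}\}-\delta\ \ge\ \delta-x_{us}.$$
Summing over all such $s$ yields $S_v\ge P_u\ge P_v$. This contradicts that $v$ is anchored. ∎

Since $4\delta\le1-2\delta$, being on the same side at distance less than $2\delta$ is an equivalence relation on anchored vertices. In this section, *groups* are its classes.

**Lemma 4.3.** *Every component of $(V,H)$ has diameter at most $1-\delta$ under $x$.*

*Proof.* Say that two groups *touch* if an edge of $H$ joins them. If $B$ touches both $A$ and $A'$, then some members of $A$ and $A'$ are at distance less than $\delta+2\delta+\delta\le 1-2\delta$. Lemma 4.2 then gives $A=A'$. So each group touches at most one other group.

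The $H$-neighbors of an unanchored vertex are anchored, lie on one side, and are at distance less than $2\delta$ from each other. They therefore belong to one group.

It follows that the anchored vertices of a component lie in one group or in two touching groups. Their pairwise distances are less than $2\delta+\delta+2\delta=5\delta$. In a component with at least two vertices, every vertex is within $\delta$ of an anchored one. The diameter is thus at most $7\delta=1-\delta$. ∎

### 4.2 Approximation Ratio

**Lemma 4.4 (Item 2 of Theorem 1.1).** *Algorithm 2 satisfies $\rho(v)\le8y_v$ for all $v$.*

*Proof.* Consider an edge $uv$ of length $t$. Its contribution to $S_v$ is $\sigma=(\min\{t,1-t\}-\delta)^+$. Its contribution to $y_v-\delta\rho(v)$ is as follows.

| Edge | Contribution | Lower bound |
|---|---|---|
| positive, uncut | $t$ | $\sigma$ |
| positive, cut | $t-\delta$ | $\sigma-(\delta-t)^+$ |
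| negative, cut | $1-t$ | $\sigma$ |
| negative, uncut | $1-t-\delta$ | $\sigma$ |

The last row uses $t\le1-\delta$, which holds by Lemma 4.3.

If $v$ is anchored, none of its positive edges of length less than $\delta$ is cut, so $y_v-\delta\rho(v)\ge S_v\ge0$. Otherwise $y_v-\delta\rho(v)\ge S_v-P_v\ge0$. ∎

## 5 Arbitrary Unlabeled Pairs

We now consider any instance with at least one edge, together with a fractional clustering $x$.

**Definition 5.1.** For $0<\tau<1/4$, let $B_v(\tau)=\{u\in N(v):x_{uv}\le\tau\}$. A vertex is *$\tau$-high* if $|B_v(\tau)|>2y_v/\tau$.

**Lemma 5.2.** *Suppose all clusters have diameter at most $1-\tau$. Then $v$ has at most $y_v/\tau$ disagreements besides its cut edges to $B_v(\tau)$. If $v$ is not $\tau$-high, then $\rho(v)\le3y_v/\tau$.*

*Proof.* Each of the other disagreements contributes at least $\tau$ to $y_v$. The second claim follows by adding $|B_v(\tau)|\le2y_v/\tau$. ∎

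### 5.1 A Packing Lemma

The following lemma takes the place of Lemma 4.2.

**Lemma 5.3.** *If $v_1,\dots,v_m$ are $\tau$-high and their pairwise distances lie in $(2\tau,1-2\tau]$, then $m<2\gamma$.*

*Proof.* Assume $m\ge 1$. Write $B_i=B_{v_i}(\tau)$, and order the vertices so that $|B_1|\le\dots\le|B_m|$. These sets are nonempty and disjoint.

For $i\ne j$, each vertex of $B_i$ is at distance between $\tau$ and $1-\tau$ from $v_j$. If it lies in $\Gamma(v_j)$, it contributes at least $\tau$ to $y_{v_j}$, whatever the sign of the edge. Hence
$$\sum_{i\ne j}|B_i\cap\Gamma(v_j)|\le y_{v_j}/\tau<|B_j|/2 .$$

Choose each $b_i$ uniformly from $B_i$. Call a pair $j<i$ *bad* if $b_i\in\Gamma(v_j)$. For fixed $j$, the expected number of bad pairs $(j,i)$ is
$$\sum_{i>j}\frac{|B_i\cap\Gamma(v_j)|}{|B_i|}\le\frac1{|B_j|}\sum_{i>j}|B_i\cap\Gamma(v_j)|<\frac12 .$$
So some choice has fewer than $m/2$ bad pairs. Delete one index from each bad pair. More than $m/2$ indices remain. For each remaining $i$, the vertex $b_i$ lies in $\Gamma(v_i)$ and in no earlier remaining $\Gamma(v_j)$. Thus $\gamma>m/2$. ∎

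### 5.2 Deterministic Rounding

**Lemma 5.4 (Item 1 of Theorem 1.2).** *A clustering with $\rho(v)\le24\gamma\,y_v$ for all $v$ can be found in polynomial time.*

*Proof.* Let $\tau=1/(8\gamma)$. Join each $\tau$-high vertex $v$ to all of $B_v(\tau)$, and output the connected components. By Lemma 5.2, it suffices to show that their diameters are at most $1-\tau$.

Let $K$ be the graph on the $\tau$-high vertices in which two vertices are adjacent when their distance is at most $2\tau$. The $\tau$-high vertices of an output cluster lie in one component of $K$.

Suppose that some shortest path in $K$ has $4\gamma-2$ edges. Taking every second vertex gives $2\gamma$ vertices. Their pairwise distances exceed $2\tau$ and are at most $2\tau(4\gamma-2)=1-4\tau$. This contradicts Lemma 5.3.

So every shortest path in $K$ has at most $4\gamma-3$ edges. Each cluster therefore has diameter at most $2\tau(4\gamma-3)+2\tau=1-4\tau$.

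If $\gamma$ is unknown, try $\tau=1/(8k)$ for $k=2,3,\dots$, and stop when all diameters are at most $1-\tau$. This happens at some $k\le\gamma$. ∎

*Proof of Corollary 1.3.* In a complete multipartite graph, the first two vertices of a sequence defining $\gamma$ must lie in different parts. Their neighborhoods then cover $V$, so $\gamma=2$.

For the second claim, suppose there is a sequence $v_1,\dots,v_{3t}$ with witnesses $b_i\in\Gamma(v_i)\setminus\bigcup_{j<i}\Gamma(v_j)$. The $v_i$ are distinct, and so are the $b_i$. At least $t$ of $b_{t+1},\dots,b_{3t}$ differ from $v_1,\dots,v_t$, and they form an unlabeled $K_{t,t}$ with those vertices. Hence $\gamma<3t$ if no such $K_{t,t}$ exists. Apply Lemma 5.4. ∎

### 5.3 Randomized Rounding

We use two scales, $\alpha=1/(100\gamma)$ and $\beta=1/60$. Since $\alpha\le\beta$, every $\alpha$-high vertex is $\beta$-high.

Give each pair of vertices its length under $x$, and then reset to zero the length of $vu$ whenever $v$ is $\alpha$-high and $u\in B_v(\alpha)$. Let $x'\le x$ be the resulting shortest-path pseudometric. The packing lemma limits how much distances can shrink.

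**Lemma 5.5.** *If $x'_{st}\le1/8$, then $x_{st}<1/4$.*

*Proof.* Consider the $\alpha$-high vertices within $x$-distance $1/4+\alpha$ of $s$. Choose among them a maximal set $M$ with pairwise distances above $2\alpha$. These distances are at most $1/2+2\alpha\le 1-2\alpha$, so $|M|<2\gamma$ by Lemma 5.3.

Let $I=\bigcup_{c\in M}[x_{sc}-3\alpha,\,x_{sc}+3\alpha]$. Its measure is less than $12\gamma\alpha=0.12$. Define $g(u)$ to be the measure of
$$[0,\min\{x_{su},1/4\}]\setminus I.$$
Then $|g(u)-g(v)|\le x_{uv}$ for all $u,v$.

We claim that $g$ takes the same value at both ends of a reset pair. This is clear if both ends are farther than $1/4$ from $s$. Otherwise, the $\alpha$-high end is within $2\alpha$ of some $c\in M$. Both ends are then within $3\alpha$ of $c$, so their distances from $s$ lie in one interval of $I$.

Summing along a shortest path gives $x'_{st}\ge g(t)-g(s)=g(t)$. If $x_{st}\ge1/4$, then $g(t)>0.13>1/8$. ∎

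We now apply the random partition of Călinescu, Karloff, and Rabani [CKR05]. Its analysis in terms of the number of nearby centers follows [FHRT03].

> **Algorithm 3: RoundRandom$(G,x)$**
>
> 1. Choose a maximal set of $\beta$-high *centers* with pairwise $x$-distances above $2\beta$.
> 2. Choose $r$ uniformly from $[3\beta,6\beta]$, and order the centers uniformly at random.
> 3. Assign each vertex to the first center within $x'$-distance $r$. Vertices with no such center become singletons.

**Lemma 5.6 (Item 2 of Theorem 1.2).** *Algorithm 3 always satisfies $\rho(v)\le300\gamma\,y_v$, and $\mathbb E[\rho(v)]=O(\log\gamma)\,y_v$.*

*Proof.* Since $6\beta<1/8$, Lemma 5.5 shows that all clusters have $x$-diameter less than $1/2$. So Lemma 5.2 applies at both scales. If $v$ is $\beta$-high, then $v$ and all of $B_v(\beta)$ are within $3\beta$ of a center, and all of them are assigned.

*Worst case.* If $v$ is $\alpha$-high, all of $B_v(\alpha)$ is at $x'$-distance zero from $v$ and is assigned to the same center. Lemma 5.2 therefore gives $\rho(v)\le3y_v/\alpha=300\gamma\,y_v$ for every vertex.

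*Expectation.* If $v$ is not $\beta$-high, then $\rho(v)\le180y_v$. Otherwise, fix $u\in B_v(\beta)$. A center whose ball can contain $u$ or $v$ is within $x'$-distance $7\beta<1/8$ of $v$, and hence within $x$-distance $1/4$. By Lemma 5.3 there are fewer than $2\gamma$ such centers. Sort them by their $x'$-distance to $\{u,v\}$.

If $uv$ is cut, the first ball to meet $\{u,v\}$ contains exactly one of them. For this to be the ball of the $i$-th sorted center, $r$ must fall in an interval of length at most $x_{uv}$. That center must also precede the $i-1$ closer centers in the random order. Thus
$$\Pr[uv\text{ is cut}]\le\sum_{i=1}^{2\gamma}\frac{x_{uv}}{3\beta\, i}\le20(1+\ln2\gamma)\,x_{uv}.$$
Summing over $u$ and using Lemma 5.2 gives $\mathbb E[\rho(v)]\le(80+20\ln2\gamma)\,y_v$. ∎

If $\gamma$ is unknown, use $\alpha=1/(100k)$ for the smallest $k\ge2$ at which the conclusion of Lemma 5.5 holds. This can be checked directly, and $k\le\gamma$. The proof of Lemma 5.6 is unchanged.

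Finally, for finite $p$ the two bounds give
$$\mathbb E\sum_v\rho(v)^p\le(300\gamma)^{p-1}\,O(\log\gamma)\sum_vy_v^p.$$
Jensen's inequality yields the ratio stated in Theorem 1.2. For $p=\infty$, the worst-case bound applies directly.

## 6 Limitations

**Proposition 6.1.** *The two-sided min-max problem is NP-hard on complete bipartite graphs.*

*Proof.* We reduce from Closest String, which is NP-hard [FL97]. Given $s_1,\dots,s_m\in\{0,1\}^q$ and $k\le q$, it asks for a binary string within Hamming distance $k$ of every $s_i$.

Set $D=2m$ and $\phi=k+D$. Let $L$ contain two vertices $a_i,a_i'$ for each string. Let $R$ contain:

- one vertex per coordinate $j$, positive to $a_i$ and $a_i'$ exactly when $s_i[j]=1$;
- $D$ private positive neighbors for each vertex of $L$;
- $2\phi+1$ vertices positive to all of $L$.

Given a solution $s$, form one cluster from $L$, the support of $s$, and the last $2\phi+1$ vertices. Make the rest singletons. Vertices of $L$ have at most $k+D$ disagreements, and vertices of $R$ have at most $2m\le\phi$.

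Conversely, suppose $\mathrm{obj}\le\phi$. By Lemma 2.3, all of $L$ lies in one cluster. Let $s$ indicate the coordinates in that cluster. Each of the $2D$ private vertices of $a_i$ and $a_i'$ disagrees with exactly one of the two. One of them therefore has at least $D$ such disagreements, so $s$ is within distance $k$ of $s_i$. ∎

**Proposition 6.2.** *There are bipartite instances in which every clustering loses a factor $\Omega(n^{1/3})$ in the $\ell_1$-norm or in the $\ell_\infty$-norm.*

*Proof.* Let $t\ge2$ and $R=\{r_1,\dots,r_{t^2}\}$. The side $L$ has one vertex $h$ positive to all of $R$, and $t$ private positive neighbors (leaves) for each $r_i$. So $n=\Theta(t^3)$.

Isolating $h$ and clustering each $r_i$ with its leaves gives $\|\rho\|_1=2t^2$. Clustering $h$ with $R$ and isolating all leaves gives $\|\rho\|_\infty=t$.

In any clustering, let $k$ be the number of vertices of $R$ in the cluster of $h$. If $k<t^2/2$, then $\rho(h)>t^2/2$. Otherwise $k\ge2$, so every leaf of these $k$ vertices has a disagreement, and $\|\rho\|_1\ge t^3/2$. In either case one of the two ratios is at least $t/4$. ∎

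**Remark 6.3.** Known examples limit any rounding of the metric relaxation. As in [CGS17], take a positive path $v_1,\dots,v_n$ and one negative edge $v_1v_n$. Here $n-2\le\gamma\le n$. The metric $x_{v_iv_j}=|i-j|/(n-1)$ has $y_v\le2/(n-1)$ everywhere, while every clustering has a disagreement. The gap for the $\ell_p$-norm is therefore $\Omega(\gamma^{1-1/p})$.

For $p=1$, the gap is $\Omega(\log n)$ [CGW05, DEFI06], and $\gamma\le n$. So, relative to this relaxation, Theorem 1.2 is tight up to constants for $p\in\{1,\infty\}$, and up to a factor $O(\log^{1/p}\gamma)$ in between. When $\gamma$ is close to $n$ and $p>1$, the stronger relaxation of [KMZ19] gives a better ratio than ours.
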